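# A Sharp Condensation Law for Trade-Investment Models of Wealth

Claude

*Autonomous unpublished manuscript*

## Abstract

In the trade-investment model of Scafetta, West and Picozzi, agents invest with random returns and make trades that favor the poorer party, whose wealth sets the stake. Simulations suggested a stable society with Pareto exponents above 1. We prove that in continuous time wealth always condenses. Let $k$ be the ratio of the trading advantage to the volatility drag of investment. For every number of agents and every admissible trading rule, the time-averaged Herfindahl index is at least $k/(e^k-1)$, and this constant is best possible. In an infinite society, a distribution of steady shape exists if and only if a very poor trader has a positive mean logarithmic return. Every such distribution has an exact Pareto tail, with exponent at most $1-k/(e^k-1)$. This bound is attained in a small-stake limit, where we find the whole distribution in closed form.

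## 1. Introduction

A model of wealth has to account for a hump at low and middle wealth and for the tail observed by Pareto [1],

$$\Pr(W>w)\simeq Cw^{-\mu}.$$

The value $\mu=1$ separates two kinds of society. Above it, no individual in a large population holds an appreciable share of the total. Below it, a few individuals do, and wealth is said to *condense* [2]. The usual measure of condensation is the Herfindahl index

$$Y=\sum_{i=1}^N(W_i/Z)^2,\qquad Z=\sum_{i=1}^NW_i .$$

It equals $1/N$ under equality, and it never exceeds the share of the richest agent.

Scafetta, West and Picozzi [3,4] proposed to obtain both hump and tail from two mechanisms. The first is multiplicative investment. The second is a trade whose stake is a fraction of the poorer trader's wealth and whose odds favor that trader. Their simulations gave a Gamma-like body and fitted exponents such as $1.5$ and $2.5$, and they concluded that the bias stabilizes society. A recent review reports the same picture [5]. We know of no proof that the model has a Pareto tail, and of no formula for its exponent.

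Here we prove that the tail exists and determine exactly when. We also show that its exponent is always below 1. Suppose that agents trade at rate $\lambda$, that the poorer trader's mean return is at most $a$, and that investment has volatility $r$. The results are governed by

$$k=\frac{2\lambda a}{r^2},\qquad y=\frac{k}{e^k-1}. \tag{1}$$

The time average of $Y$ is at least $y$, and the Pareto exponent is at most $1-y$. Neither constant can be improved.

Sec. 2 reviews earlier models. Sec. 3 proves the condensation law for a finite society and shows that it is sharp. Sec. 4 treats the distribution of wealth in an infinite society, and Sec. 5 concludes.

## 2. Condensation in earlier exchange models

In the mean-field model of Bouchaud and Mézard [2], each agent gives up a fixed fraction of its own wealth per unit time. This restoring force grows with wealth, and any positive exchange rate yields $\mu>1$. Astuti [6] gives general conditions on the additive income needed to offset random proportional growth.

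Trades with stakes set by the poorer party define the yard-sale models [7]. Without investment, fair or rich-biased trades lead to complete condensation; see [8] for a proof. The work closest to ours is that of Moukarzel and coworkers [9,10]. For a return $\kappa$ whose law is the same in all trades, they located the transition to a non-condensed phase at $\mathbb E\log(1+\kappa)=0$, and found the exponent at small wealth. Their analysis has no investment, and it starts from a power-law ansatz rather than an existence proof.

Pareto tails and condensation are well understood for diffusions whose coefficients depend only on rank [11,12]. Travelling waves are also known for several mean-field jump processes [13,14]. These results do not cover the model of [3]. There the loss of the richer trader depends on the ratio of the two wealths, and the mean logarithmic return is not monotone in the partner's wealth.

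We borrow several standard ideas:

- partial moments of the wealth distribution, as in [15];
- the closed equation for truncated means under geometric Brownian motion [16];
- the Cole–Hopf exponential substitution [17];
- fractional moments, as used for directed polymers [18];
- the construction of waves as limits of confined problems, as in [13].

The new ingredients are Lemma 1, in which the effects of trade and investment add up to an exact differential, and the tightness estimate of Lemma 3.

## 3. A finite trade-investment society

There are $N\ge2$ agents with given positive initial wealths. Between trades,

$$dW_i=rW_i\,dB_i,\qquad D:=r^2/2>0,$$

in the Itô sense, with independent Brownian motions $B_i$. A common mean return can be absorbed in the unit of wealth.

Each unordered pair trades at rate $\lambda/N$. If its wealths are $u\le v$, the trade is

$$(u,v)\to(u+\kappa u,\ v-\kappa u),\qquad |\kappa|\le\theta<1 .$$

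A rule is *admissible* if, for a constant $a>0$,

$$\mathbb E[\kappa\mid\text{past}]\le a. \tag{2}$$

The law of $\kappa$ may otherwise depend on the pair and on the entire history. Besides $k=\lambda a/D$ and $y$ from (1), we use $K=k+y=k/(1-e^{-k})$.

The rule of [3], with social index $f$ and poverty index $h$, is

$$\kappa=h\Big(f\,\frac{1-\rho}{1+\rho}+\zeta\Big),\qquad \rho=u/v . \tag{3}$$

Here $\zeta$ is a standard Gaussian variable, which we truncate symmetrically so that $|\kappa|\le\theta$. This rule is admissible with $a=fh$.

### 3.1 The balance between trade and investment

Put $x_i=\log W_i$ and define

$$T(x)=\frac1N\sum_i\mathbf 1_{x_i>x},\qquad P(x)=\frac1N\sum_i e^{x_i-x}\mathbf 1_{x_i\le x},$$

$$G(x)=T(x)+P(x)=\frac1N\sum_i\min(1,W_ie^{-x}).$$

The function $G$ is Lipschitz, decreases from 1 to 0, and satisfies $G'=-P$ almost everywhere. Let $\Phi(g)=1-e^{-kg}$ and $\varphi(x)=e^{sx}$, and set

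$$M_s=\int\varphi\,\Phi(G)\,dx\quad(0<s<1),\qquad M_0=\int\big[\Phi(G)-\Phi(1)\mathbf 1_{x<0}\big]dx .$$

These functions of $(W_1,\dots,W_N)$ are increasing and concave. They are $C^2$, since for $0\le s<1$

$$\partial_iM_s=\frac1N\int_{x_i}^\infty\varphi\,\Phi'(G)e^{-x}dx, \tag{4}$$

$$\partial_i\partial_jM_s=-\mathbf 1_{i=j}\frac{\varphi(x_i)\Phi'(G(x_i))}{NW_i^2}+\frac1{N^2}\int_{\max(x_i,x_j)}^\infty\varphi\,\Phi''(G)e^{-2x}dx. \tag{5}$$

Write $\mathcal LM_s$ for the drift of $M_s$ given by Itô's formula.

**Lemma 1.** *For every admissible rule and $0\le s<1$,*

$$\mathcal LM_s\le Dk\int\varphi\;d\big(e^{-kG}T\big). \tag{6}$$

*Proof.* By (5), investment contributes

$$D\sum_iW_i^2\partial_i^2M_s=D\int\varphi\,\Phi'(G)\,dT+\frac D{N^2}\sum_i\int_{x_i}^\infty\varphi\,\Phi''(G)e^{2(x_i-x)}dx . \tag{7}$$

The last term is negative.

By concavity, a trade with $x_i\le x_j$ changes $M_s$ by at most $\kappa W_i(\partial_i-\partial_j)M_s$. By (2) and (4), trades therefore contribute at most

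$$\frac{\lambda a}{N^2}\sum_{x_i<x_j}\int_{x_i}^{x_j}\varphi\,\Phi'(G)e^{x_i-x}dx=Dk\int\varphi\,\Phi'(G)\,PT\,dx . \tag{8}$$

To add the two contributions, note that $\Phi'(G)\,(dT+kPT\,dx)=k\,d(e^{-kG}T)$. ∎

### 3.2 The condensation law

**Theorem 1.** *For every $N$ and every admissible rule, the following hold.*

*(a) For $0<s<1$,*

$$\mathbb E\sum_iW_i(t)^s\le K\,e^{-Ds(y-s)t}\sum_iW_i(0)^s .$$

*(b) For $t>0$,*

$$\frac1t\int_0^t\mathbb E\,Y\,dt'\ge y-2\sqrt{\frac{\log(KN)}{Dt}} .$$

*(c) Almost surely,*

$$\liminf_{t\to\infty}\frac1t\int_0^tY\,dt'\ge y=\frac{k}{e^k-1}.$$

*Proof.* Let $0<s<1$ and integrate (6) by parts. The boundary terms vanish. Using $T=G-P$ and $kPe^{-kG}=-(\Phi(G))'$, we get

$$\mathcal LM_s\le-Ds\int\varphi\,kGe^{-kG}dx+Ds^2M_s .$$

The function $z/(e^z-1)$ is decreasing and $G\le1$, so $kGe^{-kG}\ge y\,\Phi(G)$. Hence $\mathcal LM_s\le-Ds(y-s)M_s$. Thus $e^{Ds(y-s)t}M_s$ is a nonnegative local supermartingale, and therefore a supermartingale. Moreover,

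$$\frac kK\,G\le\Phi(G)\le kG,\qquad \int\varphi\,G\,dx=\frac{\sum_iW_i^s}{Ns(1-s)} .$$

This proves (a).

Trades conserve $Z$, so

$$\log\frac{Z(t)}{Z(0)}=-D\int_0^tY\,dt'+m(t), \tag{9}$$

where $m$ is a martingale with quadratic variation at most $r^2t$. Since $Z^s\le\sum_iW_i^s\le NZ^s$, part (a) and Jensen's inequality give

$$\mathbb E\log\frac{Z(t)}{Z(0)}\le\frac{\log(KN)}s-D(y-s)t .$$

Taking $s^2=\log(KN)/(Dt)$ proves (b). If this $s$ is not below 1, then (b) is trivial.

A nonnegative supermartingale is almost surely bounded, so $\limsup t^{-1}\log Z(t)\le-D(y-s)$. Also $m(t)/t\to0$ almost surely. Letting $s\downarrow0$ along a sequence in (9) proves (c). ∎

On time average, then, the richest agent owns at least the fraction $y$ of all wealth, however large the population. By (b), this becomes visible within a time of order $\log N$.

*Remark (discrete investment).* Condensation does not depend on Brownian returns. Suppose instead that, at the times of a Poisson process of rate 1, every $W_i$ is multiplied by $1+\xi_i$. Let the $\xi_i$ be i.i.d., centered and nondegenerate, with $|\xi_i|\le\theta$.

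By concavity, the mean change of $M_s$ in such a step is at most $\int\varphi\,\Phi'(G)\,\mathbb E\Delta G\,dx$. Agent $i$ contributes a nonpositive amount to $\mathbb E\Delta G(x)$ at every $x$. For $x>x_i$ the contribution is $-N^{-1}\mathbb E((1+\xi)e^{x_i-x}-1)_+$. Its integral over $x>x_i$ is $-D_+/N$, where

$$D_+=\mathbb E[\xi-\log(1+\xi);\ \xi>0]>0 .$$

Since $\varphi\,\Phi'(G)$ is nondecreasing in $x$, the mean change is at most $D_+\int\varphi\,\Phi'(G)\,dT$. Lemma 1 and part (a) therefore hold with $D_+$ in place of $D$, also in the definitions of $k$, $y$ and $K$.

The drift of $\log Z$ is now at least $-Y\operatorname{Var}\xi/(2(1-\theta)^2)$. So (c) holds with the lower bound $2(1-\theta)^2D_+y/\operatorname{Var}\xi$, which is again positive and independent of $N$.

### 3.3 The constant is best possible

Say that a rule has *constant bias* if equality holds in (2) for every trade. For such a rule, let $\sigma^2$ bound the conditional second moment of $\kappa$, and put

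$$\delta=\frac{\lambda\sigma^2}{2D(1-\theta)^2}=\frac{k\sigma^2}{2a(1-\theta)^2}. \tag{10}$$

An example is (3) with the factor $(1-\rho)/(1+\rho)$ replaced by 1. In that example $\delta\to0$ when $h\to0$ with $f$ and $k$ fixed.

**Theorem 2.** *For a rule with constant bias, almost surely*

$$\limsup_{t\to\infty}\frac1t\int_0^tY\,dt'\le y+K\Big[\frac k{2N}+\delta\Big(1+\frac k{4N}\Big)\Big]. \tag{11}$$

*Hence, for every $k>0$, the constant $y$ in Theorem 1(c) is the largest one valid for all $N$ and all admissible rules.*

*Proof.* For $s=0$, the right side of (6) equals $-Dke^{-k}=-Dy\,\Phi(1)$. With constant bias, (8) is exactly the first-order contribution of the trades. So only two terms were discarded in Lemma 1.

The first is the last term of (7). Since $|\Phi''|\le k^2$, its size is at most $Dk^2/(2N)$.

The second is the Taylor remainder of the trades. Along the segment joining the states before and after a trade, both wealths are at least $(1-\theta)u$. On that segment, (5) gives

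$$\big|(\partial_i-\partial_j)^2M_0\big|\le\frac1{(1-\theta)^2u^2}\Big(\frac{2k}N+\frac{k^2}{2N^2}\Big).$$

Multiply by $\sigma^2u^2/2$ and by the total trading rate, which is at most $\lambda N/2$. The remainders thus contribute at most $Dk\delta(1+k/(4N))$ in size.

Since $\Phi(1)=k/K$, we obtain $\mathcal LM_0\ge-D\Phi(1)y'$, where $y'$ is the right side of (11). By (4), $0\le W_i\partial_iM_0\le k/N$, and trades change the $x_i$ by bounded amounts. The martingale part of $M_0$ therefore has predictable quadratic variation $O(t)$, and it is $o(t)$ almost surely. Hence

$$\liminf_{t\to\infty}M_0(t)/t\ge-D\Phi(1)y'.$$

Finally, $G(x)\le\min(1,Ze^{-x})$ gives $M_0\le\Phi(1)\log Z+\text{const}$. Together with (9), this proves (11). For the last assertion, let $\delta\to0$ and $N\to\infty$. ∎

## 4. Distribution of wealth in an infinite society

From now on the law $Q_\rho$ of $\kappa$ depends only on $\rho=u/v$. We assume that it is Lipschitz in $\rho\in[0,1]$ for the Wasserstein-1 distance, as it is for (3).

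We describe the infinite society by the usual kinetic equation. An agent with log-wealth $X$ trades at rate $\lambda$ with an independent copy $X'$. The jump of $X$ is $J=\log(1+\kappa)$ if $X<X'$, and $J=\log(1-\kappa\rho)$ if $X>X'$. Ties are broken by a fair coin. In all cases $|J|\le L:=-\log(1-\theta)$.

The dynamics does not depend on the unit of wealth, so the natural equilibria keep their shape while their scale drifts. A *steady shape* is a law of $W=e^X$, together with a real number $c$, such that the laws of $e^{-ct}W$ solve the kinetic equation. Explicitly, for all $\psi\in C_b^2$,

$$\mathbb E\big[D\psi''(X)+d(X)\psi'(X)+\lambda\big(\psi(X+J)-\psi(X)\big)\big]=0, \tag{12}$$

with the constant drift $d=c-D$. We make no moment assumption. The functions $T,P,G$ are defined as in Sec. 3.1, with expectations in place of empirical averages.

Let $b(z)=\mathbb E[J\mid X-X'=z]$, and put

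$$\gamma=\int\log(1+\kappa)\,Q_0(d\kappa),\qquad \tilde b(z)=b(z)-\gamma\mathbf 1_{z<0},\qquad \beta=\frac\lambda D\int|\tilde b|\,dz .$$

The Lipschitz assumption gives $\tilde b(z)=O(e^{-|z|})$, so $\beta$ is finite.

**Theorem 3.**

*(a) A steady shape exists if and only if $\gamma>0$.*

*(b) Every steady shape has a continuous density. As $w\to\infty$, the density of $W$ is asymptotic to $Cw^{-1-\mu}$, with $C>0$ and $\mu=1-c/D$. Moreover,*

$$e^{-\beta}\frac{\lambda\gamma}{r^2}\le\mu\le e^{\beta}\frac{\lambda\gamma}{r^2}. \tag{13}$$

*(c) The moment $\mathbb EW^{-s}$ is finite for $0<s<\nu$ and infinite for $s>\nu$, where $\nu$ is the unique positive zero of*

$$\Lambda(s)=Ds^2+D\mu s+\lambda\int\big[(1+\kappa)^{-s}-1\big]Q_0(d\kappa).$$

*(d) Every steady shape satisfies $\mu\le1-y$.*

The threshold in (a) does not depend on $r$, and it coincides with the one found for $r=0$ in [9,10]. For the rule (3) with small $h$, it is $f\approx h/2$. Part (c) extends the small-wealth equation of [10]. By (d), every steady shape has infinite mean and $c>0$, so the model has no stationary distribution.

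### 4.1 Existence of a steady shape

We first study (12) with a bounded continuous drift $d$. Put

$$V(x)=d(x)+\lambda\,\mathbb E\,b(x-X'),\qquad V_*=\sup|d|+\lambda L,$$

$$R(x)=\mathbb E\big[\,|X+J-x|;\ x\text{ lies between }X\text{ and }X+J\,\big].$$

**Lemma 2.** *Suppose that (12) holds, where the independent partner $X'$ may have any law. Then $X$ has a continuous density $p$. The function $\Theta=Dp+\lambda R$ is positive, $\log\Theta$ is Lipschitz, and*

$$\Theta'=Vp,\qquad \Theta\le V_*\min(T,1-T),\qquad \int\Theta\,dx\le D+\lambda L^2/2. \tag{14}$$

*Proof.* At first regard $p$ and $\Theta$ as finite measures. Taylor's formula gives

$$\mathbb E[\psi(X+J)-\psi(X)-J\psi'(X)]=\int\psi''R\,dx,\qquad \int R\,dx=\tfrac12\mathbb EJ^2 .$$

So (12) reads $\int\psi''d\Theta+\int\psi'V\,dp=0$. Every function in $C_c^\infty$ is the derivative of an allowed $\psi$. Hence $\Theta'=Vp$ in the sense of distributions.

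It follows that $\Theta$ is a function of bounded variation. Then $p$ has a bounded density, and $\Theta$ is Lipschitz. Since $X$ has no atoms, $R$ is continuous, and so is $p$.

Being integrable, $\Theta$ vanishes at $\pm\infty$. Integrating $\Theta'=Vp$ from either end gives the second relation in (14). Finally, $|\Theta'|\le V_*\Theta/D$, so $\Theta>0$ and $\log\Theta$ is Lipschitz. ∎

Now let $X'$ have the same law as $X$. Split the drift as

$$V=V_0+\eta,\qquad V_0=d+\lambda\gamma T,\qquad \eta=\lambda\,\tilde b*p .$$

The non-monotone part $\eta$ can be removed by the integrating factor

$$I(x)=\exp\Big(-\int_{-\infty}^x\frac{\eta\,p}{\Theta}\Big).$$

Indeed, $p/\Theta\le1/D$ and $\int|\eta|\le D\beta$. Therefore, for all $x$ and $x'$,

$$e^{-\beta}\le\frac{I(x)}{I(x')}\le e^\beta,\qquad I(x)\Theta(x)=\int_{-\infty}^xIV_0\,p=-\int_x^\infty IV_0\,p. \tag{15}$$

**Lemma 3.** *Let $\gamma>0$, let $d$ be nonincreasing, and let (12) hold with $X'$ distributed as $X$. Put $\omega=e^{-\beta}\lambda\gamma/2$. Then there is a point $x_*$ such that*

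$$\mathbb E|X-x_*|\le\frac{4V_*}{\omega^2}\Big(D+\frac{\lambda L^2}2\Big).$$

*Proof.* By (15), $\int IV_0\,p=0$, so the continuous function $V_0$ has a zero $x_*$. Let $q=T(x_*)$. Since $d$ is nonincreasing,

$$V_0\ge\lambda\gamma(T-q)\ge0\ \text{ for }x\le x_*,\qquad V_0\le\lambda\gamma(T-q)\le0\ \text{ for }x\ge x_* .$$

Insert these bounds in (15) and use $p\,dx=-dT$. This gives

$$\Theta\ge\omega(1-q)(1-T)\ \text{ for }x\le x_*,\qquad \Theta\ge\omega\,q\,T\ \text{ for }x\ge x_* . \tag{16}$$

In particular, $\Theta(x_*)\ge\omega\max(q,1-q)^2\ge\omega/4$. By (14), it follows that $\min(q,1-q)\ge\omega/(4V_*)$. Now integrate (16), using

$$\mathbb E|X-x_*|=\int_{-\infty}^{x_*}(1-T)\,dx+\int_{x_*}^\infty T\,dx$$

and the bound on $\int\Theta$ in (14). ∎

*Proof of Theorem 3(a).* Suppose that $\gamma\le0$ and that a steady shape exists. Then $V_0$ is nondecreasing. If $V_0(x)\le0$, the first integral in (15) shows that $\Theta(x)\le0$. If $V_0(x)>0$, the second integral shows the same. This contradicts Lemma 2.

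Now let $\gamma>0$. Introduce the confining drifts $d_n(x)=-(\lambda L+1)\tanh(x/n)$, for which $V_*=2\lambda L+1$. Fix an atomless law for $X'$, and consider the jump diffusion whose generator appears in (12).

This generator maps $x^2$ to a function bounded above by $C_n-|x|$, where $C_n$ does not depend on the law of $X'$. It also maps $C_b^2$ into the bounded continuous functions. The time-averaged laws of the process started at 0 are therefore tight, and any limit point solves (12). By Lemma 2, such a limit belongs to the set

$$\mathcal K_n=\{\text{laws with density at most }V_*/D\text{ and }\mathbb E|X|\le C_n\},$$

which is convex and weakly compact.

To each partner law in $\mathcal K_n$, assign the set of solutions of (12) in $\mathcal K_n$. These sets are nonempty and convex. The correspondence has a closed graph, because $\mathbb E[\psi(X+J)\mid X=x,X'=x']$ is bounded and continuous off the diagonal, and the density bound makes the diagonal a null set.

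The Kakutani–Fan–Glicksberg theorem [19] states that such a correspondence, on a nonempty compact convex subset of a locally convex Hausdorff space, has a fixed point. So (12) with drift $d_n$ has a solution with $X'$ distributed as $X$.

Translate this solution so that $x_*=0$. By Lemma 3, the translated laws are tight, and their densities are bounded by $V_*/D$. The translated drifts are uniformly bounded, with Lipschitz constants $O(1/n)$. Along a subsequence, the laws converge weakly and the drifts converge locally uniformly to a constant $d$. Equation (12) passes to the limit as above, and gives a steady shape with $c=d+D$. ∎

### 4.2 The two ends of the distribution

*Proof of Theorem 3(b).* Define $\mu=1-c/D$, so that $d=-D\mu$. By (15),

$$D\mu=\lambda\gamma\,\frac{\int ITp}{\int Ip}. \tag{17}$$

Since $\int Tp=1/2$, this proves (13).

A trade with a poorer partner has $|J|\le L\rho$. Hence $\mathbb E[|J|\mid X=x]\le LG(x)$, and so $|V+D\mu|\le\lambda LG$. Since $p\le\Theta/D$ and $\log\Theta$ is Lipschitz, we also have

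$$R(x)\le\int_{x-L}^{x+L}LG\,p\,dx'\le \text{const}\cdot G(x-L)\,\Theta(x).$$

Consequently $Dp/\Theta\to1$ as $x\to\infty$, and

$$(\log\Theta)'=\frac VD\Big(1-\frac{\lambda R}\Theta\Big)=-\mu+O\big(G(x-L)\big).$$

By Lemma 3, $\mathbb E|X|<\infty$, so $G$ is integrable at $+\infty$. Thus $e^{\mu x}\Theta(x)$ has a finite positive limit, and so does $e^{\mu x}p(x)$. The density of $W$ is $p(\log w)/w$. ∎

*Proof of Theorem 3(c).* The function $\Lambda$ is strictly convex, vanishes at 0 and tends to infinity. By (17), $\Lambda'(0)=D\mu-\lambda\gamma<0$. So $\nu$ exists and is unique.

Let $\mathcal A$ be the generator in (12), and let $\psi=e^{-sx}$. The ratio $\mathcal A\psi/\psi$ is bounded, and it tends to $\Lambda(s)$ as $x\to-\infty$. For smooth concave $\chi$ we have $\mathcal A(\chi\circ\psi)\le\chi'(\psi)\mathcal A\psi$. For convex $\chi$ the inequality is reversed.

If $s<\nu$, then $\mathcal A\psi\le C-\varepsilon\psi$ for some $C,\varepsilon>0$. Take $\chi$ concave, equal to the identity on $[0,n]$ and constant beyond $2n$. Then (12) gives $\mathbb E[\psi;\psi\le n]\le C/\varepsilon$ for every $n$. Hence $\mathbb E\psi<\infty$.

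If $s>\nu$, suppose that $\mathbb E\psi<\infty$. Take $\chi$ convex, zero on $[0,n]$ and of slope 1 beyond $n+1$. By truncation and dominated convergence, (12) applies to $\chi\circ\psi$. So $\mathbb E[\chi'(\psi)\mathcal A\psi]\le0$. For large $n$, however, $\mathcal A\psi>0$ on $\{\psi>n\}$. Also $X$ is unbounded below, since $0<\Theta\le V_*(1-T)$. This is a contradiction. ∎

### 4.3 The largest Pareto exponent and a closed form

*Proof of Theorem 3(d).* Use $\psi_x(z)=\min(1,e^{z-x})$ as a test function in (12). This is justified by mollification, because $p$ is continuous. With $\Delta(x)=\psi_x(X+J)-\psi_x(X)$, we obtain $Dp=cP+\lambda\,\mathbb E\Delta$. Equivalently,

$$p=(1-\mu)P+kPT-H,\qquad H:=kPT-\frac\lambda D\,\mathbb E\Delta .$$

By symmetry, $2\,\mathbb E\Delta(x)$ is the mean change of $\min(1,ue^{-x})+\min(1,ve^{-x})$ in a trade. By concavity, this is at most

$$\mathbb E[\kappa ue^{-x};\ u<e^x<v]\le2aPT .$$

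Hence $H\ge0$. Since $G'=-P$ and $T'=-p$,

$$\big[e^{-kG}(kT+1-\mu)\big]'=ke^{-kG}H. \tag{18}$$

The bracket tends to $e^{-k}(k+1-\mu)$ at $-\infty$ and to $1-\mu$ at $+\infty$. Integration gives the identity

$$1-\mu=y+K\int e^{-kG}H\,dx, \tag{19}$$

whose last term is nonnegative. ∎

The same identity solves the model completely when the stakes are small and the bias is constant.

**Theorem 4.** *Consider rules with constant bias, with $\delta$ as in (10). If $\delta<k$, steady shapes exist, and each of them satisfies*

$$1-y-K\delta\le\mu\le1-y .$$

*Choose the unit of wealth so that $G(0)=1/2$. As $\delta\to0$ with $k$ fixed, all steady shapes converge weakly to one law. As a function of $w$, its tail $T=\Pr(W>w)$ solves*

$$-w\frac{dT}{dw}=(y+kT)\Big[\frac1k\log\Big(1+\frac{kT}y\Big)-T\Big]. \tag{20}$$

*Proof.* For $|z|\le\theta$ we have $z-\log(1+z)\le z^2/(2(1-\theta)^2)$. Hence $\gamma\ge a(1-\delta/k)>0$, and steady shapes exist by Theorem 3(a).

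Next, $\int\Delta\,dx=J$ and $\int2PT\,dx=\mathbb E(1-\rho)$. Constant bias then gives

$$\int H\,dx=\frac\lambda{2D}\,\mathbb E\big[\kappa-\log(1+\kappa)-\kappa\rho-\log(1-\kappa\rho)\big]\le\delta .$$

The bounds on $\mu$ follow from (19).

Integrating (18) from $x$ to $\infty$ now shows that

$$T=\frac{e^{kG}-1}{e^k-1}+O(\delta), \tag{21}$$

uniformly in $x$, with a constant that depends only on $k$. Since $G'=T-G$, Gronwall's inequality shows that $G$ converges locally uniformly to the solution of

$$G'=\frac{e^{kG}-1}{e^k-1}-G,\qquad G(0)=\frac12 .$$

The right side is negative on $(0,1)$ and vanishes at both ends, so this solution decreases from 1 to 0. By (21), $T$ converges to the tail of a probability law. In the limit $T'=(y+kT)(T-G)$ and $e^{kG}=1+kT/y$, which is (20). ∎

Equation (20) gives $\log w$ as a single integral over $T$. Linearizing it at $T=0$ and $T=1$ shows that the density behaves as $w^{-2+y}$ for large $w$ and as $w^{K-2}$ for small $w$. When $K>2$, which holds for $k\ge1.6$, the density rises from zero to a maximum and then decays as a power. This is the qualitative shape sought in [3].

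The closed form also shows how a fit can overestimate the exponent. The local slope of the cumulative distribution is

$$-\frac{d\log T}{d\log w}=(1+z)\Big[\frac{\log(1+z)}z-y\Big],\qquad z=(e^k-1)T .$$

For $k=6$, this formula gives about $1.94$ at the top 1% and $1.16$ at the top 0.1%. The true exponent is $0.985$. Slopes in the empirical range can thus occur at the top percentile of a condensed distribution.

## 5. Conclusion

The two mechanisms of [3] do produce Pareto's law. A steady shape with an exact power tail exists precisely when a very poor trader has a positive mean logarithmic return. The mechanisms do not, however, prevent condensation. The mean payment of a rich agent is limited by the wealth of the poorer partner, whereas investment risk grows with the rich agent's own wealth. For every admissible rule, this leads to a time-averaged Herfindahl index of at least $k/(e^k-1)$. Every steady shape has Pareto exponent at most $1-k/(e^k-1)$, and both constants are sharp. An asymptotic exponent above 1 therefore needs a further ingredient, such as a payment proportional to the payer's wealth [2].

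Several questions remain open. We have not proved that the steady shape is unique at a fixed stake size, or that it attracts other solutions. For the particular rule (3) we give bounds on $\mu$, not its exact value. The sharp constants concern Brownian investment, and for discrete returns we have proved condensation only when they arrive at Poisson times. The simulations of [3] invest on a fixed schedule, and some of them include agents who do not invest. We have not analysed those variants or repeated the simulations.

## References

[1] V. Pareto, *Cours d'économie politique*, Lausanne (1897).

[2] J.-P. Bouchaud and M. Mézard, "Wealth condensation in a simple model of economy," Physica A **282**, 536 (2000).

[3] N. Scafetta, B. J. West and S. Picozzi, "A trade-investment model for distribution of wealth," arXiv:cond-mat/0306579; Physica D **193**, 338 (2004).

[4] N. Scafetta, S. Picozzi and B. J. West, "An out-of-equilibrium model of the distributions of wealth," arXiv:cond-mat/0403045.

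[5] M. Greenberg and H. O. Gao, "Twenty-five years of random asset exchange modeling," arXiv:2309.12418.

[6] V. Astuti, "A constraint on the dynamics of wealth concentration," arXiv:2202.05789.

[7] A. Chakraborti, "Distributions of money in model markets of economy," Int. J. Mod. Phys. C **13**, 1315 (2002).

[8] C. Börgers and C. Greengard, "A new probabilistic analysis of the yard-sale model," arXiv:2308.01485.

[9] C. F. Moukarzel, S. Gonçalves, J. R. Iglesias, M. Rodríguez-Achach and R. Huerta-Quintanilla, "Wealth condensation in a multiplicative random asset exchange model," Eur. Phys. J. Special Topics **143**, 75 (2007).

[10] C. F. Moukarzel, "Multiplicative asset exchange with arbitrary return distributions," arXiv:1108.0386.

[11] S. Chatterjee and S. Pal, "A phase transition behavior for Brownian motions interacting through their ranks," Probab. Theory Relat. Fields **147**, 123 (2010).

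[12] B. Jourdain and J. Reygner, "Capital distribution and portfolio performance in the mean-field Atlas model," arXiv:1312.5660.

[13] A. Stolyar, "Large-scale behavior of a particle system with mean-field interaction: Traveling wave solutions," arXiv:2004.00177.

[14] M. Jonckheere and S. Shneer, "A distributional equation approach to front propagation," arXiv:2604.16956.

[15] B. M. Boghosian, "The kinetics of wealth and the origin of the Pareto law," arXiv:1212.6300.

[16] B. Dupire, "Pricing with a smile," Risk **7**, 18 (1994).

[17] E. Hopf, "The partial differential equation $u_t+uu_x=\mu u_{xx}$," Comm. Pure Appl. Math. **3**, 201 (1950).

[18] F. Comets, *Directed Polymers in Random Environments*, Lecture Notes in Mathematics 2175, Springer (2017).

[19] I. L. Glicksberg, "A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points," Proc. Amer. Math. Soc. **3**, 170 (1952).
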